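\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\allowdisplaybreaks[4]

\begin{document}

\title{Density of Multiple Packings and Coverings with Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In every dimension $d\geq 2$ and for large $k$, a $k$-fold packing of equal balls has density at most $k-c\log k$, and a $k$-fold covering has density at least $k+c\log k$. No lattice structure is assumed.
\end{abstract}

\maketitle

G. Fejes T\'oth proved in \cite{FT1} that the largest density $\delta_k$ of a $k$-fold packing of the plane with unit discs, and the smallest density $\vartheta_k$ of a $k$-fold covering, satisfy
\[
\delta_k\leq \frac{\pi}{6}\cot\frac{\pi}{6k}=k-\frac{\pi^2}{108k}+\mathcal{O}(k^{-3}),\qquad
\vartheta_k\geq \frac{\pi}{3}\csc\frac{\pi}{3k}=k+\frac{\pi^2}{54k}+\mathcal{O}(k^{-3}).
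\]
Here a $k$-fold packing is a family in which no point is interior to more than $k$ members, and a $k$-fold covering is one in which every point belongs to at least $k$ members. To our knowledge these estimates of 1976 are still the best for large $k$. They leave open whether the gaps $k-\delta_k$ and $\vartheta_k-k$ tend to zero, stay bounded, or grow. See \cite{Fe, FT2} for balls in higher dimensions, and \cite{FT3} for a survey. If the centers are required to form a lattice, U. Bolle showed in \cite{Bo} that the gaps grow at least like a power of $k$, but his method needs the lattice. For arbitrary centers one has the estimates of J. Beck and H. L. Montgomery on irregularities of distribution, see \cite{Be, Mo, BCT}. These involve more than one radius. Moreover they are estimates of a mean square, which can be large because of a few deep holes that cost almost no density. We prove that both gaps tend to infinity, in every dimension greater than one.

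\begin{theorem}\label{T1}
For every $d\geq 2$ there exist positive constants $c$ and $k_0$ such that, for every integer $k\geq k_0$, the extremal densities of $k$-fold packings and coverings of $\mathbb{R}^d$ with unit balls satisfy
\[
\delta_k\leq k-c\log k,\qquad \vartheta_k\geq k+c\log k.
\]
\end{theorem}

Let $\chi$ be the characteristic function of the unit ball, and let
\[
N(x)=\sum_p\chi(x-p)
\]
be the number of balls which contain $x$. The centers $p$ form a locally finite family, and repetitions are allowed. The density is the mean value of $N$ on large balls, with an upper limit for packings and a lower limit for coverings. In both cases $N-k$ has constant sign almost everywhere. Hence Theorem \ref{T1} is a consequence of the following local statement.

\begin{theorem}\label{T2}
For every $d\geq 2$ there exist positive constants $c$ and $k_0$ such that, for every family of centers and every real $k\geq k_0$,
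\[
\int_{|x|\leq 30}|N(x)-k|\,dx\geq c\log k.
\]
\end{theorem}

We do not determine the true order of the gaps. See Remark \ref{R2}.

The starting idea is taken from the work \cite{CGG} of L. Colzani, B. Gariboldi and G. Gigante on lattice points in thin annuli. There each frequency sees two antipodal points of the boundary of a convex body $\Omega$. The variance splits into a main term and a term in which the two points interfere, and the interference is shown to be negligible by counting lattice points near the boundary of a dilate of $\Omega-\Omega$. We apply this scheme to an arbitrary set of centers. Among the spheres which pass close to $x$, we count separately those with normal near $\theta$ and those with normal near $-\theta$. The two counts are almost uncorrelated, because few differences $p-q$ lie near the sphere of radius $2$. Two things have to be replaced. Lattice point estimates give way to a positivity argument, and Parseval's identity gives way to a pointwise inequality suited to $L^1$. The outcome is that a fixed proportion of about $\log k$ scales contribute a constant each. To collect a logarithm in $L^1$ scale by scale is an idea that goes back to \cite{Ha, MPS}.

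In what follows $c$ and $C$ are positive constants which depend only on $d$, the number $k$ is large, and $\kappa=(d-1)/2$. We write $B(x,t)$ for a ball and
\[
S(x,R,t)=\{y:\ \bigl||y-x|-R\bigr|\leq t\}
\]
for a shell. A dyadic number is an integer power of $2$. We fix a smooth function $\psi$ supported in $[1/2,2]$ such that $\sum_\lambda\psi(r/\lambda)=1$ for $r>0$, where $\lambda$ runs over the dyadic numbers.

One can assume that the integral in Theorem \ref{T2} is at most $\log k$. Then $B(0,29)$ contains at most $Ck$ centers and $B(0,2)$ contains at least $ck$ centers. Delete the centers outside $B(0,29)$, which does not change $N$ in $B(0,28)$. Let $\mu$ be the counting measure of the remaining centers, and set
\[
D=(N-k)\chi_{B(0,28)},\qquad g=\int_{\mathbb{R}^d}|D(x)|\,dx\leq\log k.
\]
Now $0\leq N\leq Ck$ everywhere, and the goal is to prove that $g\geq c\log k$. The first four lemmas show that the centers cannot be too concentrated.

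A symbol of order $s$ is a smooth function of $r\geq 1$ whose $j$-th derivative is $\mathcal{O}(r^{s-j})$ for every $j$. Let $\sigma_R$ be the surface measure on $\{|x|=R\}$. By the asymptotic expansion of Bessel functions, see \cite[Chapter VIII]{St}, for $r=|\xi|\geq 1$ and $R\geq 1$ one has
\begin{align*}
\widehat{\chi}(\xi)&=2\,\mathrm{Re}\left(r^{-\kappa-1}\alpha(r)\exp(2\pi ir)\right),\\
\widehat{\sigma}_R(\xi)&=2R^{\kappa}\,\mathrm{Re}\left(r^{-\kappa}\alpha_1(Rr)\exp(2\pi iRr)\right),
\end{align*}
where $\alpha-(2\pi i)^{-1}\exp(-\pi i\kappa/2)$ and $\alpha_1-\exp(-\pi i\kappa/2)$ are symbols of order $-1$. Set $m=-\overline{\alpha}/\alpha$. For large $r$ the first formula can be rewritten as
\begin{equation}\label{shift}
\exp(4\pi ir)=m(r)+\widehat{\chi}(\xi)\,r^{\kappa+1}\alpha(r)^{-1}\exp(2\pi ir),
\end{equation}
and $m-\exp(\pi i\kappa)$ is a symbol of order $-1$.

\begin{lemma}\label{L1}
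Let $\gamma$ be a symbol of order $s$, let $1\leq|\tau|\leq 8$, $\lambda\geq 4$, and $J=2d+10$. Then the inverse Fourier transform of $\psi(|\xi|/\lambda)\gamma(|\xi|)\exp(2\pi i\tau|\xi|)$ is bounded by a constant times
\[
\lambda^{s+\kappa+1}\left(1+\lambda\bigl||x|-|\tau|\bigr|\right)^{-J}.
\]
\end{lemma}

\begin{proof}
This is standard. In polar coordinates the inverse transform is
\[
\int_0^{\infty}\psi(r/\lambda)\gamma(r)\exp(2\pi i\tau r)\,\widehat{\sigma}_1(rx)\,r^{d-1}dr.
\]
If $|x|\geq 1/2$, insert the expansion of $\widehat{\sigma}_1$. The amplitude has size at most $C\lambda^{s+\kappa}$ on an interval of length comparable to $\lambda$, the phase is $2\pi(\tau\pm|x|)r$, and one integrates by parts $J$ times. If $|x|<1/2$, write $\widehat{\sigma}_1$ as an integral over the unit sphere. The phase is then $2\pi(\tau-\theta\cdot x)r$, and integration by parts gives decay faster than any power of $\lambda$.
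\end{proof}

In dimensions two and three, a suitable sum of two concentric spheres is, to leading order, divisible by $\widehat{\chi}$. Since both spheres carry positive mass, each is controlled by $D$. A related use of positivity and of the phase of Bessel functions is in \cite{Ko}.

\begin{lemma}\label{L2}
Let $d\in\{2,3\}$, $R\in\{2,3,5\}$, $|x|\leq 15$ and $0<t\leq 1$. Then, with a sum over dyadic $\lambda$,
\begin{multline*}
\mu(S(x,R,t))\leq Ckt\log(2/t)\\
+Ct\sum_{1\leq\lambda\leq 2/t}\lambda^{\kappa+2}\sum_{j=1,3}\int_{\mathbb{R}^d}|D(y)|\left(1+\lambda\bigl||x-y|-R-j\bigr|\right)^{-J}dy.
\end{multline*}
In particular,
\begin{equation}\label{shell}
\mu(S(x,R,t))\leq Ckt\log(2/t)+Cg\,t^{-\kappa-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=4/(d-1)$ and $\omega=R^{-\kappa}\sigma_R+(R+\Delta)^{-\kappa}\sigma_{R+\Delta}$. Use \eqref{shift} as it stands if $d=3$, and multiplied by $\exp(4\pi ir)+m(r)$ if $d=2$. In both cases $\exp(2\pi i\Delta r)-m^{\Delta/2}$ is the product of $\widehat{\chi}$ and of a combination of $\exp(2\pi ir)$ and $\exp(6\pi ir)$, whose coefficients are symbols of order $\kappa+1$. Moreover $1+m^{\Delta/2}$ is a symbol of order $-1$. Hence, for large $r$,
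\[
\widehat{\omega}(\xi)=\mathrm{Re}\left(\gamma_0(r)\exp(2\pi iRr)\right)+\widehat{\chi}(\xi)\sum_{j=1,3}\mathrm{Re}\left(\gamma_j(r)\exp(2\pi i(R+j)r)\right),
\]
where $\gamma_0$ has order $-\kappa-1$, while $\gamma_1$ and $\gamma_3$ have order $1$.

Let $\varphi\geq 0$ be a radial Schwartz function, positive on the closure of $B(0,2)$, with $\widehat{\varphi}$ supported in the unit ball. Set $\varphi_t(x)=t^{-d}\varphi(x/t)$. By positivity,
\[
\mu(S(x,R,t))\leq Ct\,(\mu*\omega*\varphi_t)(x).
\]
Decompose the convolution with the multipliers $\psi(|\xi|/\lambda)$. Only $\lambda\leq 2/t$ occur, and $\widehat{\varphi}(t\xi)$ is a symbol of order $0$ uniformly in $t$. The frequencies $|\xi|\leq C$ give a bounded kernel, and contribute $\mathcal{O}(k)$. For each of the other values of $\lambda$, the term with $\gamma_0$ has a bounded kernel by Lemma \ref{L1}, and again contributes $\mathcal{O}(k)$. The terms with $\gamma_1$ and $\gamma_3$ are convolutions of $\mu*\chi=N$ with kernels of mean zero. Hence one can replace $N$ by $N-k$ and apply Lemma \ref{L1}. The region $|y|>28$, where $|N-k|\leq Ck$, contributes $\mathcal{O}(k\lambda^{\kappa+2-J})$, and this is summable.
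\end{proof}

\begin{lemma}\label{L3}
For every $d\geq 2$, $|x|\leq 15$ and $k^{-1/4}\leq t\leq 1$,
\[
\mu(B(x,t))\leq Ckt^{5/4}.
\]
\end{lemma}

\begin{proof}
With $\varphi$ as before, $\mu(B(x,t))\leq Ct^d(\mu*\varphi_t)(x)$. Decompose dyadically, and on each high frequency piece write, by \eqref{shift},
\[
1=m^{-1}\exp(4\pi ir)-\widehat{\chi}\,r^{\kappa+1}(m\alpha)^{-1}\exp(2\pi ir).
\]
By Lemma \ref{L1}, the piece with frequency $\lambda$ is at most
\[
C\lambda^{\kappa+1}\int\left(1+\lambda\bigl||x-y|-2\bigr|\right)^{-J}d\mu(y)+C\lambda^{d+1}g+Ck\lambda^{-1}.
\]
If $d\geq 4$ bound the integral by $Ck$. If $d\leq 3$ and $\lambda\leq 2k^{1/4}$, then \eqref{shell} bounds it by $Ck\lambda^{-1}\log(2\lambda)$. In all cases the sum over $\lambda\leq 2/t$ gives
\[
\mu(B(x,t))\leq Ckt^{3/2}\log(2/t)+Cg/t\leq Ckt^{5/4}.\qedhere
\]
\end{proof}

We shall need the volume of the intersection of two shells. Let $r_1=|x-p|$ and $r_2=|x-q|$. Let $h$ be the distance of $x$ from the line through $p$ and $q$, and let $\omega\in\mathbb{S}^{d-2}$ be the direction of $x$ around this line. Then
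\begin{equation}\label{bipolar}
dx=|p-q|^{-1}r_1r_2\,h^{d-3}\,dr_1\,dr_2\,d\omega.
\end{equation}
By Heron's formula, when $r_1$ and $r_2$ are close to $1$, the square $h^2$ is comparable to $r_1+r_2-|p-q|$ if $|p-q|\geq 1$, and to $1-(r_1-r_2)^2|p-q|^{-2}$ if $|p-q|\leq 1$. It follows that, for small $w$,
\begin{equation}\label{volume}
|S(p,1,w)\cap S(q,1,w)|\leq Cw^2\,(|p-q|+w)^{-1}\left((2-|p-q|)_++w\right)^{(d-3)/2}.
\end{equation}
The intersection is empty if $|p-q|>2+2w$. The next lemma estimates the contribution of the pairs of spheres which are almost tangent from outside. It plays the role that the count of lattice points near the boundary of the difference body has in \cite{CGG}.

\begin{lemma}\label{L4}
If $k^{-1/10}\leq\delta\leq 1/10$ and $1/k\leq w\leq\delta$, then
\[
\sum_{\substack{p,q\in B(0,7)\\ |p-q|\geq 2-\delta}}|S(p,1,w)\cap S(q,1,w)|\leq Ck^2w^2\delta^{1/2}\log^2k.
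\]
\end{lemma}

\begin{proof}
If $d\geq 4$ this follows from \eqref{volume}, since there are at most $Ck^2$ pairs. If $d=3$ each term is at most $Cw^2$, and by \eqref{shell} at most $Ck^2\delta\log k$ terms are not zero.

Let $d=2$. Apply \eqref{shell} if $t\geq k^{-2/5}$, and use the monotonicity in $t$ otherwise. For $|y|\leq 15$ and $R\in\{3,5\}$ one gets
\[
\mu(S(y,R,t))\leq C(kt+k^{3/5})\log k.
\]
Therefore, for these $R$ and every $\lambda\geq 1$,
\[
\sum_{p\in B(0,7)}\left(1+\lambda\bigl||p-y|-R\bigr|\right)^{-J}\leq C(k/\lambda+k^{3/5})\log k.
\]
The last inequality is trivially true also for $|y|>15$. Now let
\[
T(t)=\sum_{p\in B(0,7)}\mu(S(p,2,t)).
\]
Sum the first inequality of Lemma \ref{L2} over $x=p$, with $R=2$, and take the sum inside the integral. Since $g\leq\log k$, for $t\geq 1/k$ this gives
\[
T(t)\leq C\left(k^2t+kt^{-1/2}+k^{3/5}t^{-3/2}\right)\log^2k.
\]
The first term dominates if $t\geq k^{-14/25}$. By monotonicity again, for every $t$,
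\[
T(t)\leq C\left(k^2t+k^{36/25}\right)\log^2k.
\]
By \eqref{volume}, with a sum over dyadic $t$, the quantity in the statement is at most
\[
Cw^2\sum_{w\leq t\leq 4\delta}t^{-1/2}T(t)\leq Ck^2w^2\left(\delta^{1/2}+k^{-3/50}\right)\log^2k,
\]
and $k^{-3/50}\leq\delta^{1/2}$.
\end{proof}

The rest of the argument takes place in a small cube, and it requires some notation. Let $j_0$ be a large integer, to be fixed in Lemma \ref{L6}. Let $M$ be the dyadic number with $k^{\varepsilon}\leq M<2k^{\varepsilon}$, and set
\[
\beta=M^{-20},\qquad \rho=\beta^{j_0},\qquad w_*=\rho^{d+5}.
\]
Here $\varepsilon>0$ is so small that $w_*\geq k^{-1/10}$. Let $\mathcal{R}$ be the set of dyadic numbers $w$ with $1/k\leq w\leq M/k$. These are the scales that will produce the logarithm.

Divide the faces of $[-1,1]^d$ into dyadic cubes and project them radially onto the unit sphere $\mathbb{S}$. A \emph{cell} is the projection $I$ of a cube with side $\ell$, where $\beta\leq\ell\leq\ell_0$ and $\ell_0\leq 1/(40d)$ is a fixed dyadic number. There are at most $C\beta^{1-d}$ cells. If $\theta_I$ is the projection of the center of the cube, then $tI$ denotes the cap $\{\theta\in\mathbb{S}:|\theta-\theta_I|\leq td\ell\}$, and $-I$ denotes the antipodal cell. Choose smooth functions $b_I$ such that $\chi_I\leq b_I\leq\chi_{2I}$ and $b_{-I}(\theta)=b_I(-\theta)$, with derivatives of order $j$ bounded by $C_j\ell^{-j}$.

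Fix a smooth even function $\eta\geq 0$ on $\mathbb{R}$ with compact support and integral $1$, such that $\eta\geq c_0>0$ on $[-d-1,d+1]$. For a function $b$ on $\mathbb{S}$ and for $u>0$ define
\[
f(b,u)(x)=\sum_p b\left(\frac{x-p}{|x-p|}\right)\eta\left(\frac{|x-p|-1}{u}\right),
\]
and for $w\in\mathcal{R}$ set
\[
f_{I,w}=f(b_I,w),\qquad \overline{f}_{I,w}=(w/w_*)\,f(b_I,w_*).
\]
Thus $f_{I,w}(x)$ is a smoothed count of the spheres at distance about $w$ from $x$ with normal near $I$, and $\overline{f}_{I,w}$ is a coarse version of it. The corresponding sharp count $n_{I,w}(x)$ is the number of centers $p\in S(x,1,w)$ with $(x-p)/|x-p|\in I$.

Finally, let $\zeta\geq 0$ be smooth and radial, with integral $1$ and support in $B(0,1/20)$, so that $\widehat{\zeta}>0$ on $B(0,2)$. For every dyadic $v$ set $\zeta_v(x)=v^{-d}\zeta(x/v)$ and
\[
D_v=v\,\nabla(\zeta_v*D).
\]
Then
\begin{equation}\label{Dv}
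|D_v(x)|\leq Cv^{-d}\int_{B(x,v)}|D|,\qquad |D_v(x)|\leq C\mu(S(x,1,v)).
\end{equation}
The second inequality holds for $|x|\leq 5$ and $v\leq 1$, because a ball whose boundary misses $B(x,v)$ contributes nothing to the gradient.

The function $N$ jumps in opposite senses across spheres with opposite normals. Hence $D$ does not determine the two counts, but it does determine the difference of their fluctuations.

\begin{lemma}\label{L5}
For every cell $I$, every $w\in\mathcal{R}$ and every dyadic $v$ there is a vector valued kernel $L_v=L_{I,w,v}$ with the following properties. The Fourier transform of $L_v$ vanishes outside the cone over $2I\cup(-2I)$,
\[
\int|L_v|\leq C\min\{w/v,v/w\},\qquad \sum_v\int|y||L_v(y)|\,dy\leq C\beta^{-1}w\log k,
\]
and
\[
\int_{B(0,5)}\Bigl|(f_{I,w}-\overline{f}_{I,w})-(f_{-I,w}-\overline{f}_{-I,w})-\sum_vL_v*D_v\Bigr|\leq C\beta^{-2}Mw_*.
\]
\end{lemma}

\begin{proof}
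Let $b=b_I-b_{-I}$ and $H(s)=\eta(s/w)-(w/w_*)\eta(s/w_*)$. Then $b$ is odd, $H$ is even with mean zero, and for every $j$
\[
|r^j\widehat{H}^{(j)}(r)|\leq C_jw\min\{1,w_*^2r^2\}(1+w|r|)^{-2}.
\]
For $\xi=r\theta$ with $r>0$ and $\theta\in\mathbb{S}$ define
\[
\widehat{K}_v(\xi)=-2\pi ir\,b(\theta)\widehat{H}(r)\psi(vr),\qquad
\widehat{L}_v(\xi)=-\frac{b(\theta)\widehat{H}(r)\psi(vr)}{v\,\widehat{\zeta}(v\xi)}\,\theta.
\]
With a scalar product inside the convolution, $K_v*D=L_v*D_v$. If $I$ has side $\ell$, both multipliers are smooth bumps adapted to two boxes with one side of order $1/v$ and the other sides of order $\ell/v$. After a linear change of variables, and since $\ell\geq\beta$, one obtains
\[
\int\left(|K_v(y)|+|L_v(y)|\right)(1+\beta|y|/v)^2dy\leq C\min\{w/v,v/w\}\min\{1,w_*^2/v^2\}.
\]
This implies the estimates for $L_v$. It also implies that $K=\sum_vK_v$ is integrable, that it has mean zero, and that
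\[
\int|y|^2|K(y)|\,dy\leq C\beta^{-2}ww_*.
\]

By the parity of $b$ and $H$, one has $\widehat{K}(r\theta)=-2\pi ir\,b(\theta)\widehat{H}(r)$ for every real $r$. Hence the marginal of $K$ in the direction $\theta$ is $-b(\theta)H'$, that is,
\[
\int_{y\cdot\theta\geq s}K(y)\,dy=b(\theta)H(s).
\]
Write $z=|z|\theta$. Then $K*\chi(z)$ is the integral of $K(y)$ over $\{|z-y|\leq 1\}$, while $b(\theta)H(|z|-1)$ is the integral over $\{|z|-y\cdot\theta\leq 1\}$. For a fixed $y$, the two conditions disagree on a set of points $z\in B(0,34)$ of measure at most $C|y|^2$. This is trivial if $|y|>1/4$. If $|y|\leq 1/4$, a disagreement forces $|z|\geq 3/4$, and then $0\leq|z-y|-(|z|-y\cdot\theta)\leq C|y|^2$. Take $z=x-p$ and sum over $p$. It follows that
\[
(f_{I,w}-\overline{f}_{I,w})-(f_{-I,w}-\overline{f}_{-I,w})-K*N
\]
has norm at most $Ck\int|y|^2|K|$ in $L^1(B(0,5))$. Finally $K*N=K*(N-k)$, and on $B(0,5)$ this differs from $K*D$ by at most $Ck\int_{|y|>1}|K|$.
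\end{proof}

For a cube $W$ of side $\rho$, denote by $\langle\,\cdot\,\rangle$ the mean over $W$. Let $\nu$ be the distribution of the normals of the spheres inside $W$,
\[
\nu(E)=|W|^{-1}\sum_p\sigma_1\{\theta\in E:\ p+\theta\in W\},\qquad E\subseteq\mathbb{S},
\]
and set
\[
A_I=\int b_I\,d\nu,\qquad X_{I,w}=f_{I,w}-wA_I,\qquad U_{I,w}=\sum_vL_{I,w,v}*(\chi_WD_v).
\]
We now choose a cube in which opposite counts do not interfere.

\begin{lemma}\label{L6}
If $j_0$ is large enough, there is a cube $W\subset B(0,5)$ of side $\rho$ such that
\[
ck\leq\nu(\mathbb{S})\leq Ck,\qquad\int_{3W}|D|\leq Cg|W|,
\]
such that $\nu(4I)\leq 2k/M^2$ for every cell of side $\beta$, and such that for every cell $I$ and every $w\in\mathcal{R}$
\begin{gather*}
\langle n_{I,w}\rangle\geq 2w\nu(I)-\beta^d,\\
\langle X_{I,w}X_{-I,w}\rangle\leq\beta^d,\qquad
\langle|X_{I,w}-X_{-I,w}-U_{I,w}|\rangle\leq\beta^d.
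\end{gather*}
\end{lemma}

\begin{proof}
Let $W=z+[0,\rho)^d$ with $z$ uniformly distributed in $B(0,4)$, and let $\mathbf{E}$ denote the expectation. For every $F\geq 0$ one has $\mathbf{E}\langle F\rangle\leq C\int_{B(0,5)}F$. The probability that $W$ contains exactly one of the points $x$ and $x+y$ is at most $C\rho^{d-1}|y|$. Only the centers in $B(0,7)$ are relevant for the counts, and we denote their counting measure by $\mu'$. Call a random quantity \emph{negligible} if the expectation of its modulus is at most $\beta^{-C}\rho^{1/4}$, with $C$ independent of $j_0$.

First consider the means. In polar coordinates around each center, compare the point $p+(1+s)\theta$ with $p+\theta$. For $|b|\leq 1$ and $u\leq w_*$ one gets
\begin{equation}\label{means}
\mathbf{E}\Bigl|u^{-1}\langle f(b,u)\rangle-\int b\,d\nu\Bigr|\leq Cku/\rho\leq Ck\rho.
\end{equation}
The same is true with $\chi_{[-1,1]}/2$ in place of $\eta$. Hence
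\begin{equation}\label{neg1}
\langle f_{I,w}\rangle-wA_I,\qquad\langle\overline{f}_{I,w}\rangle-wA_I,\qquad\langle n_{I,w}\rangle-2w\nu(I)
\end{equation}
are negligible.

Next consider the size of $\nu$. For $E\subseteq\mathbb{S}$ let $F_E=w_*^{-1}f(\chi_E,w_*)$. If $I$ has side $\ell$, two centers which contribute to $F_{4I}(x)$ are at distance at most $\min\{1,C\ell\}$. The caps $4I$ of cells with a given side have bounded overlap. By \eqref{volume} and Lemma \ref{L3}, summing over the cells of side $\ell$,
\begin{equation}\label{square}
\sum_I\int_{B(0,5)}F_{4I}^2\leq C\sum_{\substack{p,q\in B(0,7)\\ |p-q|\leq\min\{1,C\ell\}}}(|p-q|+w_*)^{-1}\leq Ck^2\ell^{1/4}.
\end{equation}
With $\ell=\ell_0$ this gives $\int_{B(0,5)}F_{\mathbb{S}}^2\leq Ck^2$. At least $ck$ spheres are contained in $B(0,3)$, so that $\mathbf{E}\,\nu(\mathbb{S})\geq ck$. By \eqref{means} and the Paley--Zygmund inequality, $\nu(\mathbb{S})\geq ck$ with probability at least $c$. By Markov's inequality, at the cost of half of this probability one can also require that $\nu(\mathbb{S})\leq Ck$ and $\int_{3W}|D|\leq Cg|W|$. With $\ell=\beta$, the estimate \eqref{square} shows that $\langle F_{4I}\rangle\leq k\beta^{1/10}=k/M^2$ for all cells of side $\beta$, outside an event of probability $C\beta^{1/20}$. By \eqref{means}, if $j_0$ is large then $\nu(4I)\leq 2k/M^2$ for all these cells, with probability tending to one.

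The coarse counts are almost constant on $W$. Indeed, on $B(0,5)$ one has $\overline{f}_{I,w}=w\,\mu'*G$, where
\[
G(x)=w_*^{-1}b_I(x/|x|)\,\eta((|x|-1)/w_*).
\]
By stationary phase on each sphere, $|\widehat{G}(\xi)|\leq\beta^{-C}(1+|\xi|)^{-\kappa}$. Also $|\widehat{G}(\xi)|\leq C_j(w_*|\xi|)^{-j}$ for every $j$, so that the frequencies $|\xi|\geq k^{1/4}$ contribute $\mathcal{O}(1)$ to the square of the $L^2$ norm of $\mu'*G$. For $1\leq\lambda\leq k^{1/4}$, Lemma \ref{L3} gives
\[
\int_{|\xi|\leq\lambda}|\widehat{\mu'}(\xi)|^2d\xi\leq C\lambda^d\int\mu'(B(x,1/\lambda))\,d\mu'(x)\leq Ck^2\lambda^{d-5/4}.
\]
By Plancherel's theorem, if $|y|\leq\sqrt{d}\,\rho$ then
\[
\int|\mu'*G(x+y)-\mu'*G(x)|^2dx\leq\beta^{-C}k^2\sum_{\lambda\geq 1}\lambda^{-1/4}\min\{1,\lambda\rho\}^2\leq\beta^{-C}k^2\rho^{1/4}.
\]
Therefore
\begin{equation}\label{neg2}
\bigl\langle|\overline{f}_{I,w}-\langle\overline{f}_{I,w}\rangle|^2\bigr\rangle
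\end{equation}
is negligible.

We come to the interference term. Expand $f_{I,w}f_{-I,w}$ as a sum over pairs of centers $p,q$. Only pairs with $|p-q|\geq 1$ occur. By Lemma \ref{L4} with $\delta=\rho$, the pairs with $|p-q|\geq 2-\rho$ give a negligible contribution to the mean. For the other pairs, majorize $\chi_W$ by a function $\Psi$ with values in $[0,1]$ and Lipschitz constant $\rho^{-2}$, supported in the $\rho^2$-neighborhood $W'$ of $W$. By \eqref{bipolar}, the integral of $\Psi$ times the term of the pair $p,q$ has the form
\[
\iint\eta\left(\frac{r_1-1}{w}\right)\eta\left(\frac{r_2-1}{w}\right)G_{p,q}(r_1,r_2)\,dr_1\,dr_2,
\]
where $G_{p,q}$ does not depend on $w$. If $|r_1-1|+|r_2-1|\leq Cw_*$ then $h\geq c\rho^{1/2}$, and so $G_{p,q}$ has Lipschitz constant at most $C\rho^{-3}$ in this region. Thus the integral equals $w^2G_{p,q}(1,1)+\mathcal{O}(w^2w_*\rho^{-3})$. The same formula holds for the term of the pair $p,q$ in $\overline{f}_{I,w}\overline{f}_{-I,w}$. After summing over the pairs and dividing by $|W|$, the error is at most $CM^2\rho^2$. Moreover
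\[
\mathbf{E}\Bigl(|W|^{-1}\int_{W'\setminus W}\overline{f}_{I,w}\overline{f}_{-I,w}\Bigr)\leq C\rho w^2\int_{B(0,5)}F_{\mathbb{S}}^2\leq CM^2\rho.
\]
Since all terms are nonnegative, it follows that
\begin{equation}\label{neg3}
\left(\langle f_{I,w}f_{-I,w}\rangle-\langle\overline{f}_{I,w}\overline{f}_{-I,w}\rangle\right)_+
\end{equation}
is negligible.

Finally, $\int|D_v|\leq Cg$, and so
\[
\sum_v\mathbf{E}\langle|L_v*(\chi_{\mathbb{R}^d\setminus W}D_v)|\rangle\leq Cg\rho^{-1}\sum_v\int|y||L_v(y)|\,dy.
\]
By Lemma \ref{L5}, also
\begin{equation}\label{neg4}
\bigl\langle|(f_{I,w}-\overline{f}_{I,w})-(f_{-I,w}-\overline{f}_{-I,w})-U_{I,w}|\bigr\rangle
\end{equation}
is negligible.

There are at most $\beta^{-C}$ pairs $I,w$. Hence, if $j_0$ is large, with probability tending to one all the quantities \eqref{neg1}, \eqref{neg2}, \eqref{neg3}, \eqref{neg4} have modulus at most $\beta^{2d+2}$. Choose $W$ with this property and with the ones obtained above. Then $wA_I\leq CM$. The bounds for \eqref{neg1}, \eqref{neg2}, \eqref{neg3} give $\langle X_{I,w}X_{-I,w}\rangle\leq CM\beta^{2d+2}$. The bounds for \eqref{neg1}, \eqref{neg2}, \eqref{neg4} give $\langle|X_{I,w}-X_{-I,w}-U_{I,w}|\rangle\leq C\beta^{d+1}$.
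\end{proof}

From now on $W$ is this cube. In $L^2$, the difference of two uncorrelated functions is at least as large as each of them. For functions which are bounded from below there is a substitute for this fact in which large values are measured in $L^1$. Define
\[
\Phi_a(t)=\min\{|t|,|t|^2/a\},\qquad e(v)=\langle\Phi_{kv}(D_v)\rangle,
\]
and, with a sum over all dyadic $v$,
\[
\mathcal{E}(w)=\sum_v\min\{w/v,v/w\}^{1/2}e(v).
\]
The threshold $kv$ is the order of the typical number of spheres which meet a ball of radius $v$. Observe that $\Phi_a(s+t)\leq 4\Phi_a(s)+4\Phi_a(t)$.

\begin{lemma}\label{L7}
Let $w\in\mathcal{R}$, and let $\mathcal{I}$ be a family of cells such that the caps $2I$ overlap at most $C$ times. Assume that $a\geq c_0/2$, and that $a\geq wA_I$ and $a\geq wA_{-I}$ for every $I\in\mathcal{I}$. Then
\[
\sum_{I\in\mathcal{I}}\langle\Phi_a(X_{I,w})\rangle\leq C\left(kw/a+\#\mathcal{I}\right)\mathcal{E}(w)+C\beta.
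\]
\end{lemma}

\begin{proof}
For all real numbers $s,t\geq-a$,
\begin{equation}\label{pointwise}
\Phi_a(s)\leq 5\Phi_a(s-t)+4st/a.
\end{equation}
Indeed, if $st\geq 0$ and $|s|\leq|t|$, then $\Phi_a(s)\leq st/a$. If $st\geq 0$ and $|s|>|t|$, then $\Phi_a(s)\leq 4\Phi_a(s-t)+4st/a$. If $st<0$, then $\Phi_a(s)\leq\Phi_a(s-t)$. In this last case the negative number has modulus at most $a$, so that also $|st|/a\leq\Phi_a(s-t)$.

Since the counts are nonnegative, \eqref{pointwise} applies to $s=X_{I,w}$ and $t=X_{-I,w}$. By Lemma \ref{L6},
\[
\langle\Phi_a(X_{I,w})\rangle\leq C\langle\Phi_a(U_{I,w})\rangle+C\beta^d.
\]
Split $\chi_WD_v=D_v'+D_v''$, where $D_v'$ is the restriction to the set $\{|D_v|\leq kv\}$. Then
\[
\|D_v'\|_2^2\leq kv|W|e(v),\qquad\|D_v''\|_1\leq|W|e(v).
\]
Let $U_{I,w}=U_I'+U_I''$ be the corresponding splitting, and let $\epsilon_v=\min\{w/v,v/w\}$. By Lemma \ref{L5}, $\|U_I''\|_1\leq C|W|\mathcal{E}(w)$. The Fourier transforms of the kernels $L_{I,w,v}$ are bounded by $C\epsilon_v$, and for a fixed $v$ their supports have bounded overlap. Since $\epsilon_vv\leq w$, Plancherel's theorem and the Cauchy--Schwarz inequality give
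\[
\Bigl(\sum_{I\in\mathcal{I}}\|U_I'\|_2^2\Bigr)^{1/2}\leq C\sum_v\epsilon_v\|D_v'\|_2\leq C\left(kw|W|\mathcal{E}(w)\right)^{1/2}.
\]
It remains to observe that $\Phi_a(U_{I,w})\leq 4|U_I'|^2/a+4|U_I''|$, and that there are at most $C\beta^{1-d}$ cells.
\end{proof}

This lemma will be used twice. The first time the cells are so small that the mean of each count is a small constant. An integer valued function with small mean must fluctuate, and this gives a bound from below for $\mathcal{E}(w)$. The measure $\nu$ may be far from uniform, and so the cells have to be adapted to it.

\begin{lemma}\label{L8}
For at least half of the scales $w\in\mathcal{R}$ one has $\mathcal{E}(w)\geq c$.
\end{lemma}

\begin{proof}
Let $\nu^*(E)=\nu(E)+\nu(-E)$ and $\tau_w=c_0/(2w)$. Let $\mathcal{W}(w)$ be the family of the maximal cells with $\nu^*(4I)\leq\tau_w$. By Lemma \ref{L6} every cell of side $\beta$ satisfies this inequality, so that $\mathcal{W}(w)$ is a partition of $\mathbb{S}$ up to a null set. Denote by $\widetilde{I}$ the parent of a cell $I$. Assume that $I$ and $I'$ are in $\mathcal{W}(w)$ and that $2I$ meets $2I'$. Then their sides differ by a factor smaller than $16$. Otherwise, if $I'$ is the smaller cell, one would have $4\widetilde{I'}\subseteq 4I$, and $I'$ would not be maximal. Hence the caps $2I$ have bounded overlap.

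Let $\Lambda$ be a large constant, and call $I\in\mathcal{W}(w)$ light if $\nu^*(I)<\tau_w/\Lambda$. If a cell of side smaller than $\ell_0$ is light in $\mathcal{W}(w)$, then
\[
\Lambda\nu^*(I)<\tau_w<\nu^*(4\widetilde{I}).
\]
If $\nu^*(I)>0$, this happens for at most $2\nu^*(4\widetilde{I})/(\Lambda\nu^*(I))$ dyadic values of $w$. The light cells of side $\ell_0$ have total mass at most $C\tau_w/\Lambda$. Therefore
\[
\sum_{w\in\mathcal{R}}\ \sum_{\substack{I\in\mathcal{W}(w)\\ I\text{ light}}}\nu^*(I)\leq\frac{2}{\Lambda}\sum_I\nu^*(4\widetilde{I})+\frac{Ck}{\Lambda}\leq\frac{Ck\log M}{\Lambda}.
\]
Since $\#\mathcal{R}\geq\log_2M$, one can fix $\Lambda$ so that, for at least half of the scales $w$, the light cells carry at most half of the mass of $\nu^*$.

For such a scale, let $\mathcal{I}$ be the family of the cells of $\mathcal{W}(w)$ which are not light. This family is symmetric, it has at most $Ckw$ elements, and $\sum_{I\in\mathcal{I}}\nu(I)\geq ck$. Take $a=c_0/2$, so that $wA_{\pm I}\leq w\tau_w=a$. At a point where $n_{I,w}\geq 1$ one has $X_{I,w}\geq c_0n_{I,w}-a\geq an_{I,w}$. Hence $\Phi_a(X_{I,w})\geq an_{I,w}$ everywhere. By Lemma \ref{L6} and Lemma \ref{L7},
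\[
ckw-C\beta\leq\sum_{I\in\mathcal{I}}\langle\Phi_a(X_{I,w})\rangle\leq Ckw\,\mathcal{E}(w)+C\beta.
\]
Since $kw\geq 1$, the lemma follows.
\end{proof}

It remains to show that different scales do not use the same mass of $|D|$. The proof is a stopping time argument of Calder\'on--Zygmund type. Lemma \ref{L7}, now with the largest cells, shows that few spheres enter the cubes where one stops, so that little happens inside them at much finer scales.

\begin{lemma}\label{L9}
One has
\[
\sum_{w\in\mathcal{R}}\mathcal{E}(w)\leq C(g+1).
\]
\end{lemma}

\begin{proof}
By \eqref{Dv} and Lemma \ref{L6}, $e(v)\leq Cg$ if $v\leq\rho$, and $e(v)\leq Cg\rho^{-d}$ if $v>\rho$. Since $(M/(k\rho))^{1/2}\leq\rho^d$, summing the geometric weights gives
\begin{equation}\label{Ee}
\sum_{w\in\mathcal{R}}\mathcal{E}(w)\leq C\sum_{v\in\mathcal{R}}e(v)+Cg.
\end{equation}
In the rest of the proof $u$ and $v$ belong to $\mathcal{R}$.

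Let $P=|D|\chi_{3W}$, so that $\int P\leq Cg|W|$. Consider the dyadic grid generated by $W$, and let $P_v$ be the function which on each cube of side $v$ equals the mean of $P$ on that cube. Call a cube of side $v$ heavy if $P_v>kv$ on it. Let $V_u$ be the union of those maximal heavy cubes that have side $u$, and let $V_u^*$ be the union of their triples. The sets $V_u$ are disjoint, and
\[
ku|V_u^*|\leq 3^d\int_{V_u}P.
\]
Let $\Lambda\geq 2$ be a large constant, and set $O_v=\bigcup_{u\geq\Lambda v}V_u^*$.

First integrate outside $O_v$. Let $Q\subset W$ be a cube of side $v$ which is not contained in $O_v$. By \eqref{Dv}, on $Q$ the function $|D_v|$ is at most a constant times the sum of the values of $P_v$ on the $3^d$ cubes which form $3Q$. Each of these cubes either is not heavy, or is contained in $V_u$ for some $v\leq u<\Lambda v$. Hence
\begin{equation}\label{outside}
\int_{W\setminus O_v}\Phi_{kv}(D_v)\leq C\int_{P_v\leq kv}\frac{P_v^2}{kv}+C\sum_{v\leq u<\Lambda v}\int_{V_u}P.
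\end{equation}
In order to sum the first term, define
\[
\Gamma(v)=\int\frac{kvP_v}{kv+P_v},
\]
and observe that $0\leq\Gamma(v)\leq\int P$. By Jensen's inequality on each cube of side $v$,
\[
\Gamma(v)-\Gamma(v/2)\geq\int\left(\frac{kvP_v}{kv+P_v}-\frac{kvP_v}{kv+2P_v}\right)\geq\frac{1}{6}\int_{P_v\leq kv}\frac{P_v^2}{kv}.
\]
The left-hand side telescopes. Therefore the sum of \eqref{outside} over $v$ is at most $Cg|W|\log\Lambda$.

Now integrate inside $O_v$. Apply Lemma \ref{L7} at scale $u$ to the cells of side $\ell_0$, with $a=Cku$ and $C$ so large that $a\geq u\,\nu(\mathbb{S})$ and $a\geq c_0/2$. Since $f_{I,u}\leq 2a+\Phi_a(X_{I,u})$, the sum over these cells satisfies
\[
\sum_If_{I,u}\leq Cku+\Theta_u,\qquad\text{with}\quad\Theta_u\geq 0,\quad\langle\Theta_u\rangle\leq C\mathcal{E}(u)+C\beta.
\]
Let $Q\subset W$ be a cube of side $u\geq v$. A shell $S(p,1,v)$ meets $Q$ in a set of measure at most $Cvu^{d-1}$. If the shell meets $Q$, then $p$ contributes at least $c_0$ to $\sum_If_{I,u}$ at every point of $Q$. By the second inequality in \eqref{Dv},
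\[
\int_Q|D_v|\leq C\,\frac{v}{u}\int_Q\sum_If_{I,u}.
\]
The set $W\cap V_u^*$ is a union of such cubes. Hence
\[
\int_{W\cap O_v}\Phi_{kv}(D_v)\leq C\sum_{u\geq\Lambda v}\frac{v}{u}\left(\int_{V_u}P+|W|\mathcal{E}(u)+|W|\beta\right).
\]
Sum this over $v$, add the contribution of \eqref{outside}, and insert the result in \eqref{Ee}. One obtains
\[
\sum_{w\in\mathcal{R}}\mathcal{E}(w)\leq Cg\log\Lambda+\frac{C}{\Lambda}\Bigl(1+\sum_{u\in\mathcal{R}}\mathcal{E}(u)\Bigr),
\]
with $C$ independent of $\Lambda$. The sum is finite, and it suffices to take $\Lambda\geq 2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L8} and Lemma \ref{L9},
\[
c\,\varepsilon\log k\leq\sum_{w\in\mathcal{R}}\mathcal{E}(w)\leq C(g+1).
\]
Since $\varepsilon$ depends only on $d$, one has $g\geq c\log k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Theorem \ref{T2} applies to every translate of the family of balls. Integrating over the translations in $B(0,T-30)$, one gets
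\[
\int_{B(0,T)}|N(x)-k|\,dx\geq c\,|B(0,T-30)|\log k.
\]
For a packing the integrand is $k-N$ almost everywhere, and for a covering it is $N-k$. Divide by $|B(0,T)|$ and let $T\rightarrow+\infty$.
\end{proof}

Three remarks complement the theorems.

\begin{remark}\label{R1}
Theorem \ref{T2} gives a one-sided estimate of the discrepancy for balls of a prescribed radius. Take $n$ points in the torus $\mathbb{T}^d$ and a radius $0<r\leq 1/2$, and assume that $k=nr^d|B(0,1)|\geq k_0$. Let $N_r(x)$ be the number of points in $B(x,r)$. Apply the theorem to the periodic extension of the points, dilated by $1/r$, and average over the translations. The result is
\[
\int_{\mathbb{T}^d}|N_r(x)-k|\,dx\geq c\log k.
\]
Since $N_r-k$ has mean zero, its positive and negative parts have the same integral. Hence some ball of radius exactly $r$ contains at least $k+c\log k$ points, and another one contains at most $k-c\log k$ points.
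\end{remark}

\begin{remark}\label{R2}
We do not claim that the logarithm is sharp. By a construction of Beck, see \cite{BC}, there are sets of $n$ points in $\mathbb{T}^d$ whose discrepancy with respect to all balls is $\mathcal{O}(n^{1/2-1/(2d)}\log^{1/2}n)$. A suitable choice of the radius turns their periodic extensions into multiple packings or coverings. Therefore
\[
c\log k\leq k-\delta_k\leq Ck^{1/2-1/(2d)}\log^{1/2}k,
\]
and the same is true for $\vartheta_k-k$. We do not know whether the gaps grow like a power of $k$, as they do for lattices. At the scales in $\mathcal{R}$ the above proof treats the spheres as hyperplanes, and for half-planes it is proved in \cite{BC2} that the $L^1$ discrepancy of $n$ points can be as small as $\mathcal{O}(\log^2n)$. This suggests that a power of $k$ would require a further use of the curvature.
\end{remark}

\begin{remark}\label{R3}
By affine invariance, Theorem \ref{T1} holds for the translates of an ellipsoid. On the other hand, the gaps are zero for intervals on the line and for cubes in every dimension, since these bodies tile the space. In a tiling every face is matched exactly by a face with the opposite normal. The two counts $f_{I,w}$ and $f_{-I,w}$ then coincide, and this is the interference that Lemma \ref{L4} excludes for balls.
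\end{remark}

\end{document}
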